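\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\cO}{{\mathcal O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{conj}{The Adjunction Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{The range of validity of the Adjunction Conjecture\\ on minimal log canonical centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

The Adjunction Conjecture of Kawamata and Shokurov, as formulated by Ambro, asks for four properties of the different on a log canonical center. For pairs with a single log canonical place, we decide each property in every dimension and codimension. All four hold on divisors and on curves. In any codimension greater than one, exactly two survive on surfaces, and none survives in higher dimension.

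\tableofcontents

\section*{Introduction}

Restricting a log divisor $K_X+B$ to a log canonical center $W$ produces two correction terms. The {\em different} $B_W$ records the singularities over the divisors of $W$, and the {\em moduli part} $M_W$ is what remains:
$$(K_X+B)|_W\sim_\Q K_W+B_W+M_W .$$
Two examples show how they behave. In both, $W=\{u=v=0\}$ and $B$ is half the sum of four hypersurfaces through $W$.
\begin{itemize}
\item[(1)] On $\A^3_{s,u,v}$, take $uv(u+v)(su+v)=0$. The cross-ratio of the four branches is a morphism from the line $W$ to $\PP^1$, and the moduli part is pulled back along it.
\item[(2)] On $\A^4_{s,t,u,v}$, take $uv(u+v)(su+tv)=0$. The cross-ratio is now undefined at the origin of the plane $W$. The pair is more singular there, but the different is zero.
\end{itemize}

We write $a(Z;X,B)$ for the infimum of the log discrepancies of the divisors whose centers lie in $Z$. The following is Conjecture 1 of \cite{Am1}, applied to the different constructed in Chapter 4 of that paper.

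\begin{conj}\
\begin{enumerate}
\item $B_W$ is effective and $K_W+B_W$ is $\Q$-Cartier.
\item (Log properness) For a closed subvariety $Z\subsetneq W$ there is $N$ such that
$$\tfrac1N\,a(Z;X,B)\le a(Z;W,B_W)\le a(Z;X,B).$$
\item (Freeness) $M_W$ is semiample.
\item (Boundedness) If $r(K_X+B)$ is Cartier, then $b(K_W+B_W)$ and $bM_W$ are Cartier for some $b$ depending only on $r$ and the dimensions, with a suitable choice of $M_W$ in its class.
\end{enumerate}
\end{conj}

Nakamura and Shibata \cite{NS} showed that property 2 can fail on a divisor which is not a minimal center. The applications in \cite{Am1} use minimal centers with a single log canonical place, and this is the case we study.

\begin{main}
Let $(X,B)$ be a projective log canonical pair over $\C$ with rational coefficients and exactly one log canonical place. Assume that $(X,B^o)$ is klt for some $\Q$-divisor $0\le B^o\le B$. Let $W$ be the log canonical center, of dimension $d$ and codimension $c$.
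\begin{itemize}
\item[(a)] All four properties hold if $c=1$, if $d\le1$, or if $c=2$ and every nonzero coefficient of $B$ exceeds $\frac12$. In these cases $N$ depends only on $r$ and $\dim X$.
\item[(b)] Properties 1 and 3 hold if $d=2$.
\item[(c)] For every $c\ge2$, properties 2 and 4 fail in every dimension $d\ge2$, and properties 1 and 3 fail in every dimension $d\ge3$. The counterexamples have $r=2$ and $B_W=0$, and all nonzero coefficients of $B$ equal $\frac12$. For properties 2 and 3, both $X$ and $W$ are smooth.
\end{itemize}
\end{main}

Thus, for $c\ge2$:
\begin{center}
\begin{tabular}{l|ccc}
 & $d\le1$ & $d=2$ & $d\ge3$\\ \hline
1. $\Q$-Cartier property & true & true & false\\
2. Log properness & true & false & false\\
3. Freeness & true & true & false\\
4. Boundedness & true & false & false
\end{tabular}
\end{center}

Chapter 1 recalls the different and lists the results we use. Chapter 2 proves (a) and (b). These parts are deductions from theorems of Ambro \cite{Am2}, Birkar \cite{Bi}, Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT}, Landi \cite{La}, and Gongyo, Nakamura and Shibata \cite{GNS}.

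Chapter 3 proves (c) by one construction, which realizes half of a pencil with base points as a moduli part. The relation between moduli parts and configurations of points on a line is due to Kawamata \cite{Ka2}. The same examples disprove the Base Change and Positivity Conjectures of \cite{Am1} as they are stated there. We also show that no constant factor repairs the upper bound in property 2.

We should say plainly where this falls short. It has been understood since \cite{Am2,PS} that the moduli part should be read on a higher model of $W$, and our examples do not contradict that version of the conjecture. What we add is the exact range in which no higher model is needed. Among the larger problems behind \cite{Am1}, lower semicontinuity of minimal log discrepancies and Fujita's freeness conjecture have been proved in \cite{La} and \cite{OA}. We do not settle the ACC for minimal log discrepancies or Fujita's very ampleness conjecture.

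\section{The different of a minimal center}

\subsection{The log canonical place}

In Chapters 1 and 2 we keep the hypotheses of the Main Theorem. We set $n=\dim X$ and fix $r$ such that $r(K_X+B)$ is Cartier. Let $T$ be the log canonical place. The center $W$ is normal with rational singularities \cite{Ka1,Ka3}. The case $d=0$ is trivial, so we assume $d>0$.

\begin{lem}\label{extract}
There is a projective birational morphism $\pi:Y\to X$, with $Y$ normal, such that $T$ is a divisor on $Y$, no other divisor is $\pi$-exceptional, and $-T$ is $\Q$-Cartier and $\pi$-ample. In particular, $\pi^{-1}(W)=T$ as sets.
\end{lem}

\begin{proof}
For small $\epsilon>0$, the pair $(X,(1-\epsilon)B+\epsilon B^o)$ is klt and $T$ has log discrepancy less than $1$. By \cite[Corollary 1.4.3]{BCHM}, there is a $\Q$-factorial model containing $T$ and extracting no other divisor. It is of Fano type over $X$, so $-T$ has an ample model $Y$ over $X$. When $T$ is exceptional, the negativity lemma shows that passing to $Y$ does not contract it. The last assertion is \cite[Lemma 3.39]{KM}.
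\end{proof}

Write $K_Y+T+B_Y=\pi^*(K_X+B)$. This pair is plt, so $T$ is normal. Adjunction gives a klt pair $(T,B_T)$ with $B_T\ge0$ and $r(K_T+B_T)$ Cartier. Relative Kawamata--Viehweg vanishing gives $R^1\pi_*\cO_Y(-T)=0$. Hence the induced morphism $f:T\to W$ is a contraction.

\begin{lem}\label{ft}
The variety $T$ is of Fano type over $W$. If $c\ge2$, then $B_Y$ meets the general fiber of $f$.
\end{lem}

\begin{proof}
Let $B^o_Y\le B_Y$ be the strict transform of $B^o$, with the component $T$ omitted. Let $\alpha>0$ be the log discrepancy of $T$ for $(X,B^o)$. Then
$$K_Y+T+B^o_Y=\pi^*(K_X+B^o)+\alpha T .$$
Adjunction gives a klt pair $(T,B^o_T)$ with $-(K_T+B^o_T)$ ample over $W$. The effective divisor $B_Y-B^o_Y$ is numerically equivalent to $-\alpha T$ over $X$, so it meets every positive-dimensional fiber.
\end{proof}

\subsection{The two correction terms}

\begin{defn}[\cite{Ka3,Am1}]
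For a prime divisor $Q\subset W$, let $a_Q$ be the log canonical threshold of $f^*Q$ with respect to $(T,B_T)$ over the generic point of $Q$. The {\em different} is $B_W=\sum_Q(1-a_Q)Q$. The {\em moduli part} is defined by
$$K_T+B_T\sim_\Q f^*(K_W+B_W+M_W).$$
\end{defn}

The different is effective \cite{Ka3,Am1}. Let $\sigma:W'\to W$ be a birational model. The same definition, applied to a crepant model of $(T,B_T)$ mapping to $W'$, gives divisors $B_{W'}$ and $M_{W'}$. They satisfy $\sigma_*B_{W'}=B_W$, $\sigma_*M_{W'}=M_W$ and
\begin{equation}\label{pull}
K_{W'}+B_{W'}+M_{W'}=\sigma^*(K_W+B_W+M_W).
\end{equation}

We use the following results.

\begin{thm}\label{known}
\begin{enumerate}
\item \cite{Am2} On a sufficiently high resolution $W'$, the divisor $M_{W'}$ is nef. On every higher model, the moduli part and the log divisor are the pullbacks of $M_{W'}$ and $K_{W'}+B_{W'}$. The moduli part on high models depends, up to $\Q$-linear equivalence, only on the generic fiber of $(T,B_T)\to W$. It commutes with generically finite base change.
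\item \cite{BFMT} Since $B_T$ is effective, $M_{W'}$ is semiample.
\item \cite[Proposition 6.3]{Bi} Since $(T,B_T)$ is klt, $rB_T$ is integral and $T$ is of Fano type over $W$, there is $q=q(n,r)$ with the following property. The moduli part can be chosen so that $qM_{W'}$ is Cartier and
$$q(K_T+B_T)\sim qf^*(K_W+B_W+M_W).$$
\item \cite{La} The minimal log discrepancy of a pair with effective boundary is lower semicontinuous on closed points, and is at most the dimension.
\item \cite{GNS}, combined with the preceding statement. If $(Y,T+B_Y)$ is plt, then $a(y;Y,T+B_Y)=a(y;T,B_T)$ for every closed point $y\in T$.
\end{enumerate}
\end{thm}

We fix $W'$ and $M_{W'}$ as in this theorem, and put $b=qr$. We say that the moduli part {\em descends} if $M_W$ is $\Q$-Cartier and $M_{W'}=\sigma^*M_W$.

\section{Cases in which the conjecture holds}

\subsection{Adjunction on a high model}

For a closed subvariety $Z\subsetneq W$, set $a'(Z)=a(\sigma^{-1}(Z);W',B_{W'})$.

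\begin{prop}\label{high}
The divisors $b(K_W+B_W+M_W)$ and $b(K_{W'}+B_{W'})$ are Cartier, and
$$\frac{1}{nb}\,a(Z;X,B)\le a'(Z)\le a(Z;X,B).$$
\end{prop}

\begin{proof}
Let $C$ be a Cartier divisor in the class $b(K_X+B)|_W$. By Theorem~\ref{known}.3, the divisor $f^*(b(K_W+B_W+M_W)-C)$ is principal. A rational function defining it has no horizontal zeros or poles, so it comes from $W$. Thus $b(K_W+B_W+M_W)\sim C$. The assertion on $W'$ follows from (\ref{pull}).

Since $(T,B_T)$ is klt, all thresholds $a_Q$ on all models of $W$ are positive. They are the log discrepancies of $(W',B_{W'})$, so they lie in $\frac1b\Z$. Hence $a'(Z)\ge1/b$. On the other hand, $a(Z;X,B)\le n$ by Theorem~\ref{known}.4. This proves the lower bound.

For the upper bound, recall that the minimal log discrepancy at the generic point of a subvariety $V$ is its value at a general closed point of $V$ minus $\dim V$ \cite{Am3}. Apply this and Theorem~\ref{known}.5 to the subvarieties of $\pi^{-1}(Z)=f^{-1}(Z)$. We obtain
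$$a(Z;X,B)=a(f^{-1}(Z);T,B_T).$$
We finish as in \cite[Chapter 3]{Am1}. Let $P$ be a divisor over $T$ computing the right side. Its valuation restricts on $\C(W)$ to $w\cdot\operatorname{ord}_Q$, where $w\ge1$ is an integer and $Q$ is a divisor over $W$ with center in $Z$. By the definition of the threshold,
$$a'(Z)\le a_Q\le \frac{a(P;T,B_T)}{w}\le a(Z;X,B).\qedhere$$
\end{proof}

\begin{prop}\label{descend}
If the moduli part descends, then all four properties hold, with $N=nb$.
\end{prop}

\begin{proof}
By (\ref{pull}), $K_W+B_W$ is $\Q$-Cartier and pulls back to $K_{W'}+B_{W'}$. Thus $(W,B_W)$ is klt and $a(Z;W,B_W)=a'(Z)$. This gives properties 1 and 2. Property 3 follows from Theorem~\ref{known}.2.

For property 4, it suffices by Proposition~\ref{high} to prove that $D=bM_W$ is Cartier. This is an integral $\Q$-Cartier divisor, and $\sigma^*D$ is Cartier. Take a small contractible analytic neighborhood $U$ of a point of $W$ on which a multiple of $D$ is principal. Since $(W,B_W)$ is klt, $\sigma^{-1}(U)$ is simply connected \cite{Ta}. The torsion line bundle $\cO(\sigma^*D)$ is therefore trivial on it. Pushing forward, $D$ is principal on $U$.
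\end{proof}

\subsection{Small dimension and small codimension}

\begin{proof}[Proof of part (a) of the Main Theorem]
We check that the moduli part descends. If $d=1$, then $W'=W$. If $c=1$, then $f$ is birational and crepant, so $M_{W'}\sim_\Q0$.

Suppose that $c=2$ and that the nonzero coefficients $b_i$ of $B$ exceed $\frac12$. By Lemma~\ref{ft}, the general fiber of $f$ is $\PP^1$, and $B_T$ has degree $2$ on it. The coefficient of $B_T$ along a prime divisor $P$ has the form
$$\frac{m-1+\sum_i k_ib_i}{m},$$
where $m\ge1$ and $k_i\ge0$ are integers. Here $k_i>0$ if $P$ lies on the corresponding component of $B_Y$. Thus every nonzero coefficient is at least $\frac12$. By Lemma~\ref{ft}, some horizontal coefficient is greater than $\frac12$.

It follows that $B_T$ meets the general fiber in at most three points. The generic fiber therefore becomes a constant pair after a finite extension of $\C(W)$. By Theorem~\ref{known}.1, $M_{W'}\sim_\Q0$.
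\end{proof}

\begin{proof}[Proof of part (b) of the Main Theorem]
A surface with rational singularities is $\Q$-factorial \cite{Li}. This gives property 1 and shows that $M_W$ is $\Q$-Cartier.

Push forward a free system $|mM_{W'}|$, where $mM_W$ is Cartier. The morphism $\sigma$ is an isomorphism outside a finite subset of $W$, so $|mM_W|$ has finite base locus. By Zariski's theorem \cite{Za,Fu}, $M_W$ is semiample.
\end{proof}

\section{Counterexamples}

\subsection{Pencils as moduli parts}

Fix $c\ge2$. Let $W$ be a normal projective variety and $G$ an integral Weil divisor on it. Let $s_0,s_1\in H^0(W,\cO_W(G))$ span a pencil without fixed components. We write $u_1,\dots,u_c$ for coordinates on $\PP^{c-1}$.

\begin{defn}
The pencil is {\em admissible} if the following hold.
\begin{enumerate}
\item $2K_W+G$ is Cartier.
\item There is a small projective birational morphism $\widetilde W\to W$, with $\widetilde W$ normal and $\Q$-Gorenstein, such that $(\widetilde W\times\PP^{c-1},\Lambda)$ is plt. Here
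$$\Lambda=\{s_0u_1+s_1u_2=0\}.$$
\end{enumerate}
\end{defn}

The plt condition is local on $\widetilde W$. We will need it in two situations.
\begin{itemize}
\item[(i)] The variety $\widetilde W$ is klt and the pencil is free. The pair is then locally the product of $\widetilde W$ with $\PP^{c-1}$ and a hyperplane.
\item[(ii)] The variety $\widetilde W$ is smooth and $(s_0,s_1)=(s,t^e)$, where $s,t$ are part of a system of coordinates and $e\ge1$. Then $\Lambda$ is smooth where $u_1\ne0$. Elsewhere it has an equation $su_1+g=0$, with $g$ a nonzero monomial in the other variables. So $\Lambda$ has canonical singularities, and the pair is plt by inversion of adjunction.
\end{itemize}

\begin{prop}\label{pencil}
Given an admissible pencil on $W$, there is a boundary $B$ on $X=W\times\PP^c$ with the following properties.
\begin{enumerate}
\item The pair $(X,B)$ satisfies the hypotheses of the Main Theorem. Its center is $W\times\{o\}$ for a point $o\in\PP^c$.
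\item The nonzero coefficients of $B$ equal $\frac12$, and $2(K_X+B)$ is Cartier.
\item $B_W=0$ and $M_W\sim_\Q\frac12G$.
\end{enumerate}
\end{prop}

\begin{proof}
Regard $u_1,\dots,u_c$ as the linear forms on $\PP^c$ vanishing at $o$. Let $H_0\subset X$ be defined by $s_0u_1+s_1u_2=0$. Let $H_1,\dots,H_{2c-1}$ be the pullbacks of general hyperplanes through $o$. Put
$$B=\tfrac12(H_0+H_1+\dots+H_{2c-1}),\qquad B^o=\tfrac12H_0 .$$
Since $2K_W+G$ is Cartier, so are $2(K_X+B)$ and $2(K_X+B^o)$.

Let $Y=\widetilde W\times\operatorname{Bl}_o\PP^c$. The only exceptional divisor of $Y\to X$ is $T=\widetilde W\times\PP^{c-1}$. Each $H_i$ has multiplicity one along $W\times\{o\}$, so $T$ has log discrepancy $c-2c/2=0$.

The variety $Y$ is a $\PP^1$-bundle over $T$, with $T$ as a section. The strict transform of $B$ is the pullback of
$$B_T=\tfrac12\Lambda+\tfrac12\Lambda',$$
where $\Lambda'$ is the pullback of $2c-1$ general hyperplanes of $\PP^{c-1}$.

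The pair $(T,\Lambda)$ is plt, and its only log canonical place is the prime divisor $\Lambda$. In particular, $\widetilde W$ is klt. Hence $(T,\Lambda')$ is log canonical, and $\Lambda$ is not one of its log canonical places. The average $(T,B_T)$ of these two pairs is therefore klt. It follows that $(X,B)$ is log canonical and that $T$ is its only log canonical place. Since $B-B^o$ contains the center, $(X,B^o)$ is klt.

Let $Q\subset W$ be a prime divisor. At its generic point, $W$ is smooth and $s_0,s_1$ do not both vanish. The fiber of $(T,B_T)$ there is the average of two log canonical pairs on $\PP^{c-1}$: one given by a hyperplane, the other by a normal crossing divisor. By inversion of adjunction, $(T,B_T+f^*Q)$ is log canonical over the generic point of $Q$. Thus $a_Q=1$ and $B_W=0$.

Finally, $(K_X+B)|_{W\times\{o\}}\sim_\Q K_W+\frac12G$, which gives the moduli part.
\end{proof}

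\subsection{Failure of the four properties}

We apply Proposition~\ref{pencil} to four pencils.

\begin{example}[Log properness]\label{ex2}
Let $W=\PP^d$ with $d\ge2$, and let $s_0,s_1$ be independent linear forms. This pencil is admissible by (i) and (ii). For $Z=\{s_0=s_1=0\}$ we have $a(Z;W,B_W)=a(Z;W,0)=2$.

The subvariety $Z\times\{o\}$ has codimension $c+2$ in $X$, and $B$ has multiplicity $c+\frac12$ along it. Blowing it up gives
$$a(Z;X,B)\le\tfrac32<a(Z;W,B_W).$$
\end{example}

\begin{example}[Boundedness]\label{ex4}
Let $k\ge3$ be odd. Let $U=\A^2/\mu_k$, where $\zeta\cdot(s,t)=(\zeta^{-2}s,\zeta t)$. The action is free outside the origin. The invariant function $\psi=s/t^{k-2}$ defines a morphism to $\PP^1$ away from the singular point.

Compactify $U$, and resolve both the singularities and the indeterminacy of $\psi$ at infinity. This gives a projective surface $W$ with a pencil. Over $U$, the plt condition holds on the cover $\A^2\times\PP^{c-1}$ by (ii). It passes to the quotient because the cover is \'etale in codimension one. Elsewhere it holds by (i). The form $(ds\wedge dt)^{\otimes2}/s$ is invariant, so $2K_W+G$ is Cartier. Hence the pencil is admissible.

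The group $\mu_k$ acts on $ds\wedge dt$ by a primitive character. So $K_W+B_W=K_W$ has Cartier index $k$. This is unbounded, although $r=2$ and the dimensions are fixed.
\end{example}

\begin{example}[Freeness]\label{ex3}
Let $W$ be the blow-up of $\PP^3$ at two points, and let $\Gamma$ be the strict transform of the line joining them. The planes through this line give a pencil in $|G|$, where $G=H-E_1-E_2$. Its base scheme is the smooth curve $\Gamma$, so it is admissible by (i) and (ii). We have
$$M_W\cdot\Gamma=\tfrac12\,G\cdot\Gamma=-\tfrac12 .$$
Thus $M_W$ is not even nef.
\end{example}

\begin{example}[The $\Q$-Cartier property]\label{ex1}
Let $U$ be the affine quotient of $\A^4_{x,y,z,w}$ by $\C^*$ acting with weights $(2,1,-1,-1)$. It is smooth outside its vertex. The local class group at the vertex is $\Z$, and each coordinate divisor has the class given by its weight. So $K_U$ has class $-1$ and is not $\Q$-Cartier.

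The function $\psi=x/y^2$ defines a morphism to $\PP^1$ away from the vertex. Construct a projective threefold $W\supset U$ as in Example~\ref{ex4}. A member $G$ of the pencil has local class $2$, so $2K_W+G$ is Cartier.

Let $\widetilde W$ be the normalized graph of $\psi$. Over $U$, it is the quotient of $\{(x,y)\ne0\}$ by $\C^*$. Hence $\widetilde W\to W$ contracts a single curve, $\widetilde W$ has quotient singularities, and the pencil is free on $\widetilde W$. It is admissible by (i), but $K_W+B_W=K_W$ is not $\Q$-Cartier.
\end{example}

\begin{proof}[Proof of part (c) of the Main Theorem]
The examples above work for every $c\ge2$. Replacing $W$ by $W\times\PP^e$ and pulling back the pencil preserves admissibility and each of the four failures. This gives all the dimensions claimed.
\end{proof}

\begin{cor}
The Base Change Conjecture and the Positivity Conjecture of \cite[Chapter 3]{Am1} are false on the given base. They fail already for a trivial $\PP^1$-bundle over a smooth variety, with an effective klt boundary having simple normal crossing support.
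\end{cor}

\begin{proof}
Take $c=2$ and consider $(T,B_T)\to W$ in Examples~\ref{ex2} and \ref{ex3}. The support of $B_T$ consists of three disjoint constant sections and the smooth divisor $\Lambda$, which meets them transversally.

If $K_W+B_W$ commuted with birational base change in Example~\ref{ex2}, then $a(Z;W,B_W)$ would equal $a'(Z)$. This contradicts Proposition~\ref{high}. In Example~\ref{ex3}, the moduli part is not semiample.
\end{proof}

\subsection{No weaker upper bound}

One might try to restore log properness by allowing a factor that depends only on the dimension. This fails as well.

\begin{prop}
For every $k\ge4$, there is a boundary $B$ on $X=\PP^2\times\PP^2$ satisfying the hypotheses of the Main Theorem, with $W\simeq\PP^2$, and a point $x\in W$ such that
$$a(x;W,B_W)=2,\qquad a(x;X,B)\le 2/k .$$
\end{prop}

\begin{proof}
Let $s,t$ be independent linear forms vanishing at a point $x$ of the first factor. Let $u,v$ be independent linear forms vanishing at a point $o$ of the second. Choose $H_0$ general in $\langle u,v\rangle$, and $H_1,\dots,H_{k-1}$ general in $\langle su,sv,tu,tv\rangle$. Put $B=\frac2k\sum_iH_i$ and $B^o=0$.

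On $\operatorname{Bl}_x\PP^2\times\operatorname{Bl}_o\PP^2$, the strict transforms $\widetilde H_i$ are general members of free linear systems. Let $E$ and $T$ be the exceptional divisors coming from the first and second factor. The crepant boundary is
$$T+\Bigl(1-\frac2k\Bigr)E+\frac2k\sum_i\widetilde H_i .$$
Its support has simple normal crossings by Bertini's theorem. So $T$ is the only log canonical place, and $W=\PP^2\times\{o\}$. Blowing up $T\cap E$ gives $a(x;X,B)\le2/k$.

Over $W\setminus\{x\}$, the $\widetilde H_i$ cut out sections of the $\PP^1$-bundle $T$. As functions of $(s:t)$, these are a constant and $k-1$ general automorphisms of $\PP^1$. No three of them agree at any point. Hence the boundary on each fiber has coefficients at most $4/k\le1$. Inversion of adjunction gives $B_W=0$, and so $a(x;W,B_W)=2$.
\end{proof}

\addcontentsline{toc}{section}{\bf References}
\begin{thebibliography}{BCHM}

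\bibitem[Am1]{Am1} F. Ambro, {\em The Adjunction Conjecture and its applications}, arXiv preprint, March 1999.

\bibitem[Am2]{Am2} F. Ambro, {\em Shokurov's boundary property}, J. Differential Geom. 67 (2004), 229--255.

\bibitem[Am3]{Am3} F. Ambro, {\em On minimal log discrepancies}, Math. Res. Lett. 6 (1999), 573--580.

\bibitem[BFMT]{BFMT} B. Bakker, S. Filipazzi, M. Mauri, J. Tsimerman, {\em Baily--Borel compactifications of period images and the b-semiampleness conjecture of Prokhorov and Shokurov}, arXiv preprint, 2025.

\bibitem[Bi]{Bi} C. Birkar, {\em Anti-pluricanonical systems on Fano varieties}, Ann. of Math. 190 (2019), 345--463.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, {\em Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[Fu]{Fu} T. Fujita, {\em Semipositive line bundles}, J. Fac. Sci. Univ. Tokyo 30 (1983), 353--378.

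\bibitem[GNS]{GNS} Y. Gongyo, Y. Nakamura, K. Shibata, {\em Lower semi-continuity of minimal log discrepancies implies precise inversion of adjunction for dlt pairs}, arXiv:2612.20564.

\bibitem[Ka1]{Ka1} Y. Kawamata, {\em On Fujita's freeness conjecture for 3-folds and 4-folds}, Math. Ann. 308 (1997), 491--505.

\bibitem[Ka2]{Ka2} Y. Kawamata, {\em Subadjunction of log canonical divisors for a subvariety of codimension 2}, Contemp. Math. 207 (1997), 79--88.

\bibitem[Ka3]{Ka3} Y. Kawamata, {\em Subadjunction of log canonical divisors, II}, Amer. J. Math. 120 (1998), 893--899.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, {\em Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[La]{La} A. Landi, {\em Minimal log discrepancies are lower semicontinuous and bounded}, arXiv:2611.30971.

\bibitem[Li]{Li} J. Lipman, {\em Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969), 195--279.

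\bibitem[NS]{NS} Y. Nakamura, K. Shibata, {\em A counterexample to the PIA conjecture for minimal log discrepancies}, Duke Math. J. 175 (2026), 1715--1736.

\bibitem[OA]{OA} OpenAI, {\em Fujita's freeness conjecture}, preprint, September 2026.

\bibitem[PS]{PS} Yu. Prokhorov, V. V. Shokurov, {\em Towards the second main theorem on complements}, J. Algebraic Geom. 18 (2009), 151--199.

\bibitem[Ta]{Ta} S. Takayama, {\em Local simple connectedness of resolutions of log-terminal singularities}, Internat. J. Math. 14 (2003), 825--836.

\bibitem[Za]{Za} O. Zariski, {\em The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. 76 (1962), 560--615.

\end{thebibliography}

\end{document}
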